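# Horn's problem for elliptic classes of PU(n,1): a complete solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge2$ and $s\ge3$ we give explicit necessary and sufficient inequalities for $s$ elliptic conjugacy classes of $\mathrm{PU}(n,1)$ to contain elements with product $1$. We also decide when an irreducible solution exists. For three classes with isolated fixed points the solution set is a union of $3n-1$ explicit convex polytopes, which was previously known only for $n\le 2$. The polytopes index the connected components of the relative character varieties, and we determine which components are compact. Finally, any $n+3$ nontrivial elliptic classes admit a solution, and this number is optimal.

## 1. Introduction

Fix $n\ge2$ and $s\ge3$. A *weight system of rank $m$* is an array $\lambda=(\lambda^j_i)$ with $1>\lambda^j_1\ge\dots\ge\lambda^j_m\ge0$ for $j=1,\dots,s$. We write $|\lambda|$ for the sum of its entries.

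An $s$-tuple of elliptic classes $\mathcal C_j\subset\mathrm{PU}(n,1)$ corresponds to a weight system $\alpha$ of rank $n$. The class $\mathcal C_j$ is represented by $\mathrm{diag}(e^{2\pi i\alpha^j_1},\dots,e^{2\pi i\alpha^j_n},1)$, where the last basis vector is negative. We assume throughout that no class is trivial, that is, $\alpha^j_1>0$ for all $j$. A *solution* is a tuple $A_j\in\mathcal C_j$ with $A_1\cdots A_s=1$. Horn's problem asks when a solution exists.

### Previous results

The analogous problem for $\mathrm U(n)$ was solved by Agnihotri–Woodward [AW] and Belkale [Be]. For $\mathrm{PU}(1,1)$ see Deroin–Tholozan [DT] and Mondello [Mo]. For $n\ge 2$, the best results we know of are the following.

- Building on Paupert [Pa], Marc-Zwecker [MZ] showed that for $s=3$ the solution set is a finite union of polytopes. She determined them for $n=2$, where there are five. For $n\ge3$ neither the polytopes nor their number were determined.
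- Cheng [Ch] gave Gromov–Witten criteria for the existence of semistable systems of Hodge bundles of type $(1,n)$ with distinct weights. In the notation of §3, this is the case where one of the two Higgs fields vanishes. It gives sufficient conditions for Horn's problem, but they are not necessary (§7).
- García-Prada–Logares–Muñoz [GLM] settled non-emptiness and connectedness for punctured surfaces of genus at least one and generic classes. They explicitly left genus zero open.
- Tholozan–Toulisse [TT] constructed examples of compact components in genus zero.
- Every element of $\mathrm{PU}(2,1)$ is a product of at most four involutions (Paupert–Will [PW]), and of at most four special elliptic elements with a given parameter (Franco [Fr]).

### New results

For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,m\}$, let $\sigma_I$ be the class of the Schubert variety $\{V:\dim(V\cap F_{i_a})\ge a\text{ for all }a\}$ in $\mathrm{Gr}(r,m)$. Let $\mathcal H_m$ be the finite set of tuples $(r,k,I_1,\dots,I_s)$ such that $q^k[\mathrm{pt}]$ has coefficient $1$ in the quantum product $\sigma_{I_1}*\dots*\sigma_{I_s}$. For $r=0$ and $r=m$ we include just the trivial tuple, with $k=0$. This is the index set of the unitary problem, and it is computed by the quantum Pieri and Giambelli rules [Ber].

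Let $\lambda$ have rank $m$ and let $e\in\mathbb Z$. Extend $\lambda^1_i$ to all $i\in\mathbb Z$ by $\lambda^1_{i+m}=\lambda^1_i-1$. To each element of $\mathcal H_m$ attach the affine form
$$\ell=-k+\sum_{i\in I_1}\lambda^1_{i-e}+\sum_{j=2}^s\sum_{i\in I_j}\lambda^j_i ,$$
and put
$$M^+(e,\lambda)=\max_{\mathcal H_m,\ r>0}\frac{\ell}{r},\qquad M^-(e,\lambda)=\min_{\mathcal H_m,\ r<m}\frac{e+|\lambda|-\ell}{m-r}.$$

The Toledo invariant of a solution, normalised as in §3, has the form
$$\mu_d=\frac{d+|\alpha|}{n+1},\qquad d\in\mathbb Z .$$
We call $d$ the *degree* of the solution. Define two weight systems of rank $n-1$: obtain $\alpha'$ by deleting the largest entry of each $\alpha^j$, and $\alpha''$ by deleting the smallest nonzero entry of each $\alpha^j$.

**Theorem A.** *A solution of degree $d$ exists if and only if*
$$\min\{M^+(d,\alpha),\,M^+(d+2,\alpha')\}\ \le\ \mu_d\ \le\ \max\{M^-(d,\alpha),\,M^-(d+s-2,\alpha'')\}.\tag{1}$$
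*An irreducible solution of degree $d$ exists if and only if both inequalities are strict. Condition (1) implies $|\mu_d|<(s-2)/2$, so only finitely many $d$ need to be tested.*

There is no genericity assumption, so repeated eigenvalues and complex reflections are allowed.

Let $\Delta$ be the set of $\alpha$ with all entries positive. These are the tuples of classes with an isolated fixed point in complex hyperbolic space, and they include all regular elliptic tuples. Put $d_-=-n$ and $d_+=-(s-1)n$, and define
$$\begin{aligned}
P_d&=\{\alpha\in\Delta: M^+(d+2,\alpha')\le\mu_d\le M^-(d+s-2,\alpha'')\}\qquad(d\in\mathbb Z),\\
P_-&=\{\alpha\in\Delta: M^+(d_-,\alpha)\le\mu_{d_-}\le M^-(d_-+s-2,\alpha'')\},\\
P_+&=\{\alpha\in\Delta: M^+(d_++2,\alpha')\le\mu_{d_+}\le M^-(d_+,\alpha)\}.
\end{aligned}$$
Each is a convex polytope, cut out of $\Delta$ by finitely many explicit affine inequalities. Let $X(\alpha)$ be the space of conjugacy classes of completely reducible solutions, and let $X_d(\alpha)$ be its part of degree $d$.

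**Theorem B.** *Let $h=\lfloor(s-3)/2\rfloor$ and $\delta=h(n-1)-2$.*

1. *The set $\{\alpha\in\Delta:X_d(\alpha)\ne\emptyset\}$ is $P_d$ if $d\ne d_\pm$. It is the disjoint union $P_{d_\pm}\sqcup P_\pm$ if $d=d_\pm$.*
2. *Both $P_\pm$ are nonempty, and $P_d\neq\emptyset$ exactly when $-sn-\delta\le d\le\delta$. Thus there are $sn+2h(n-1)-1$ nonempty polytopes, which is $3n-1$ for $s=3$. Each has nonempty interior.*
3. *For $\alpha\in\Delta$, every nonempty $X_d(\alpha)$ is connected. Hence the components of $X(\alpha)$ correspond bijectively to the polytopes containing $\alpha$.*
4. *For $s=3$ all these components are compact. For $s\ge4$ the compact ones are exactly those corresponding to $P_-$ and $P_+$.*

**Theorem C.** *If $s\ge n+3$, every $s$-tuple of nontrivial elliptic classes of $\mathrm{PU}(n,1)$ admits a solution. This fails for each $s$ with $3\le s\le n+2$.*

Polytopes of different degrees may overlap, and we do not claim that the inequalities are irredundant.

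The proof uses non-abelian Hodge theory. A solution corresponds to a parabolic bundle with two Higgs fields, each subject to its own stability condition. The bundle is often non-generic, so Schubert calculus does not apply to it directly. The main step (Theorem 4.1) shows that if the two conditions can be met on two different bundles, then they can be met on the same bundle.

The translation into Schubert calculus follows [AW, Be], and passing to the cokernel of a single Higgs field appears in [Ch]. The use of subobjects that persist under deformation is in the spirit of Schofield [Sc].

## 2. Parabolic bundles

Fix distinct points $p_1,\dots,p_s\in\mathbb P^1$. Put $D=\sum p_j$, and let $\Omega=\mathcal O(-2)$ be the canonical bundle.

A parabolic bundle $E$ of *type* $(e,\lambda)$ is a vector bundle of degree $e$ with a decreasing filtration of each fibre $E_{p_j}$ having weights $\lambda^j$. Its parabolic degree is $\operatorname{pdeg}E=e+|\lambda|$, and its slope is $\operatorname{pdeg}E/\operatorname{rk}E$. Subbundles and quotient bundles carry the induced filtrations. We write $\mu_{\max}(E)$ for the largest slope of a nonzero subbundle, and $\mu_{\min}(E)$ for the smallest slope of a nonzero quotient bundle. As a parabolic bundle, $\mathcal O$ has all weights zero.

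Let $\mathcal Hom(E,F)$ be the sheaf of filtration-preserving maps. Write $\operatorname{Hom}(E,F)$ and $\operatorname{Ext}^1(E,F)$ for its $H^0$ and $H^1$. Its Euler characteristic $\chi(E,F)$ depends only on the two types.

We use the following standard facts. The tangent space of a stack means the space of first-order deformations.

**(F1)** The stack $\mathrm{Par}(e,\lambda)$ of parabolic bundles of a given type is smooth and irreducible, with tangent space $\operatorname{Ext}^1(E,E)$. Upper bounds on $\mu_{\max}$ and lower bounds on $\mu_{\min}$ are open conditions.

**(F2)** The stack of pairs $S\subset E$ of given types is smooth. The image of its tangent space in $\operatorname{Ext}^1(E,E)$ is the kernel of $\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(S,E/S)$.

**(F3)** A generically surjective map of vector bundles on a curve is surjective on $H^1$.

**(F4)** Suppose that the images of countably many representable finite-type morphisms cover a dense open part of a smooth irreducible complex stack. Then one of them has surjective differential at some point. This follows from generic smoothness.

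**Proposition 2.1.** *Every $E$ of type $(e,\lambda)$ satisfies $\mu_{\max}(E)\ge M^+(e,\lambda)$ and $\mu_{\min}(E)\le M^-(e,\lambda)$. Both are equalities for general $E$.*

*Proof.* This is the argument of [AW, Be]. By (F1) it suffices to treat general $E$. Let $m$ be its rank. Refine the filtrations to general complete flags $F_\bullet$, with $F_i/F_{i-1}$ of weight $\lambda^j_i$.

We first reduce to degree zero. For $0\le i\le m$, let $E_i\subset E$ be the sheaf of sections whose value at $p_1$ lies in $F_i$. Extend this chain by $E_{i+m}=E_i(p_1)$, and give $E_i/E_{i-1}$ the weight $\lambda^1_i$. Replacing $E=E_m$ by $E_{m+1}$ raises the degree of a subbundle by one exactly when that subbundle carries the index $1$ at $p_1$. Its weight $\lambda^1_1$ is then replaced by $\lambda_1^1-1$. So moving along the chain preserves the parabolic degrees of all subbundles.

Replace $E$ by $E_{m-e}$, which has degree $0$ and weights $\lambda^1_{i-e}$ at $p_1$. This operation is invertible in families, so the result is the trivial bundle with general flags.

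Subbundles of $\mathcal O^m$ of rank $r$ and degree $-k$ are maps $\mathbb P^1\to\mathrm{Gr}(r,m)$ of degree $k$. These form a smooth variety of dimension $r(m-r)+km$. A subbundle lying in the Schubert cells $I_1,\dots,I_s$ at the marked points has parabolic degree $\ell$. By Kleiman transversality, the locus of such subbundles is empty or smooth of the expected dimension. When that dimension is zero, the number of points is the coefficient of $q^k[\mathrm{pt}]$ in the quantum product [Ber].

Hence every element of $\mathcal H_m$ is realised by a subbundle. Conversely, a step of the Harder–Narasimhan filtration is the only subbundle with its rank and parabolic degree. Its locus is therefore one point, so its data belong to $\mathcal H_m$. Both formulas follow. ∎

Twisting by $\mathcal O(1)$ shows that
$$M^\pm(e+m,\lambda)=M^\pm(e,\lambda)+1.\tag{2}$$

**Lemma 2.2.** *The functions $M^\pm(e,\lambda)$ are nondecreasing in $e$ and for the entrywise order on $\lambda$.*

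*Proof.* Fix complete flags. Raise the weights, or enlarge the bundle at points outside $D$. Subbundles and quotients before and after correspond through their generic fibres, and their parabolic degrees do not decrease.

For $M^-$, apply this operation to a general bundle of the smaller type and use Proposition 2.1. For $M^+$, apply the reverse operation to a general bundle of the larger type. ∎

## 3. Higgs triples

For a parabolic bundle $W$, define
$$\begin{aligned}
G(W)&=\{\text{maps of ordinary bundles }\gamma:W\to\Omega\},\\
B(W)&=\{\beta\in H^0(W\otimes\Omega(D)):\text{each }\operatorname{Res}_{p_j}\beta\text{ lies in the positive-weight subspace}\}.
\end{aligned}$$
Serre duality gives
$$G(W)=H^1(W)^*,\qquad B(W)=\operatorname{Ext}^1(W,\mathcal O)^*.\tag{3}$$

A *triple* $(W,\beta,\gamma)$ of type $(d,\alpha)$ consists of $W$ of that type, $\beta\in B(W)$ and $\gamma\in G(W)$. Equivalently, it is a strongly parabolic off-diagonal Higgs field on $W\oplus\mathcal O$. This bundle has slope $\mu=\mu_d$.

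The subobjects of a triple are the subbundles $S\subset\ker\gamma$ and the sums $S\oplus\mathcal O$ with $S\subset W$ and $\beta\in B(S)$. The triple is *semistable* if all nonzero proper subobjects have slope $\le\mu$, and *stable* if they have slope $<\mu$.

We use the following form of the non-abelian Hodge correspondence, due to Simpson [Si] and Biquard–García-Prada–Mundet i Riera [BGM]. See also [TT, §2].

> Fix elliptic classes in $\mathrm{SU}(n,1)$. Consider strongly parabolic $\mathrm{SU}(n,1)$-Higgs bundles $U\oplus\Lambda$, of ranks $n$ and $1$, whose weights are the arguments, divided by $2\pi$, of the eigenvalues of positive and negative type respectively. The moduli space of semistable such objects is homeomorphic to the space of conjugacy classes of completely reducible representations of $\pi_1(\mathbb P^1\setminus D)$ with local monodromies in these classes. Stable objects correspond to irreducible representations. The Toledo invariant, suitably normalised, is $-\operatorname{pdeg}\Lambda$.

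We also use that the Hitchin map is proper [Yo], and that the Toledo invariant is continuous on the space of all representations [BIW].

**Proposition 3.1.** *$X_d(\alpha)$ is homeomorphic to the moduli space of semistable triples of type $(d,\alpha)$. A solution of degree $d$ exists if and only if a semistable triple of this type exists. An irreducible one exists if and only if a stable triple exists.*

*Proof.* Elliptic classes are closed. So any solution can be replaced by a completely reducible one in its orbit closure, without changing the classes or the Toledo invariant.

The fundamental group is free, so this solution lifts to $\mathrm{SU}(n,1)$ and gives a Higgs bundle $U\oplus\Lambda$. Tensoring by $\Lambda^{-1}$ gives a triple with $W=U\otimes\Lambda^{-1}$ of some type $(d,\alpha)$. Since $\Lambda^{n+1}\otimes\det W$ is trivial, we have $-\operatorname{pdeg}\Lambda=\mu_d$.

Conversely, parabolic line bundles on $\mathbb P^1$ have the form $\mathcal O(\sum t_jp_j)$ with $t_j\in\mathbb R$, so they form a divisible group. For a given type we may therefore fix $\Lambda$ with $\Lambda^{n+1}\otimes\det W$ trivial. The other choices of $\Lambda$ correspond to the other lifts of the same solution. Once $\Lambda$ is fixed the lift is unique, because a lift of an elliptic element is determined by its eigenvalue of negative type. ∎

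**Duality.** The parabolic dual $W^\vee$ has underlying bundle $\mathcal Hom(W,\mathcal O)$, and $G(W^\vee)=B(W)$. Dualising a triple exchanges $\beta$ and $\gamma$, replaces each nonzero weight $a$ by $1-a$, negates $\mu$, and preserves stability and semistability.

**Good pairs.** Let $\nu\in\mathbb R$.

- A pair $(W,\gamma)$ is *$\nu$-good* if every nonzero subbundle of $\ker\gamma$ has slope $\le\nu$.
- A pair $(W,\beta)$ is *$\nu$-good* if every nonzero quotient bundle $W/S$ with $\beta\in B(S)$ has slope $\ge\nu$.

We say *strictly* good when the inequalities are strict, and we omit $\nu$ when $\nu=\mu$. A triple is semistable exactly when both its pairs are good, and stable exactly when both are strictly good.

These conditions are open in families. As in the usual proof for semistability, the bad locus is a finite union of images of closed subsets of relative Quot schemes.

**Lemma 3.2.** *Let $(W,\beta)$ be $\nu$-good with $\nu\ge0$, and let $0\ne f\in\operatorname{Hom}(W,\mathcal O)$. Then $f\beta=0$, $\nu=0$, the pair is not strictly good, and $f$ identifies $\mathcal O$ with a parabolic quotient of $W$. In particular $W$ has a zero weight at every $p_j$.*

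*Dually, let $(W,\gamma)$ be $\nu$-good with $\nu\le0$, and suppose $H^0(W)\neq0$. Then $\nu=0$, the pair is not strictly good, and $\ker\gamma$ contains $\mathcal O$ as a parabolic subbundle.*

*Proof.* The map $f$ kills the positive-weight subspaces, so $f\beta$ has no poles. Hence $f\beta\in H^0(\Omega)=0$, and the line bundle $R=W/\ker f$ has $\operatorname{pdeg}R\ge\nu$.

On the other hand, the nonzero parabolic map $R\to\mathcal O$ forces $\operatorname{pdeg}R\le0$. Equality holds only if this map is an isomorphism of parabolic bundles. ∎

Let $L$ be the bundle $\Omega$ with weights $\alpha^j_1$. Let $N$ be $\mathcal O(2-s)$, with the smallest nonzero entry of $\alpha^j$ as its weight at $p_j$. Duality exchanges these two constructions.

**Lemma 3.3.** *Among pairs $(W,\gamma)$ of type $(d,\alpha)$ with $\gamma\ne0$, the minimum of $\mu_{\max}(\ker\gamma)$ is $M^+(d+2,\alpha')$.*

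*Consequently, a good pair $(W,\gamma)$ exists if and only if the left inequality of (1) holds. A good pair $(W,\beta)$ exists if and only if the right inequality holds. The same is true for strictly good pairs and strict inequalities.*

*Proof.* If $\gamma\ne0$, its kernel has degree at least $d+2$. The weights of the kernel are obtained by deleting one entry from each $\alpha^j$, so they are entrywise at least $\alpha'$. Proposition 2.1 and Lemma 2.2 give the lower bound. It is attained by the projection $K\oplus L\to L$, with $K$ general of type $(d+2,\alpha')$.

For $\gamma=0$ the minimum is $M^+(d,\alpha)$. This proves the statement about $\gamma$. The statement about $\beta$ is dual, with $K\oplus L$ replaced by $N\oplus Q$, where $Q$ has type $(d+s-2,\alpha'')$. ∎

**Lemma 3.4.** *The stack $\mathcal G$ of pairs $(W,\gamma)$ of type $(d,\alpha)$ with $\gamma\ne0$ is irreducible.*

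*Proof.* The filtrations vary in a bundle of flag varieties, so we may forget them. A pair is then a bundle $F=W^*\otimes\Omega$ with a nonzero section. Let $C=F/\mathcal O$, a coherent sheaf of rank $n-1$. For $a\gg0$ there is a resolution
$$0\to\mathcal O(-a-1)^u\to\mathcal O(-a)^{u+n-1}\to C\to0,$$
where $u$ depends only on $a$, $n$ and $d$.

Since $H^1(\mathcal O(a))=0$, the surjection lifts to a map into $F$. So $F$ is the cokernel of a map
$$\mathcal O(-a-1)^u\to\mathcal O(-a)^{u+n-1}\oplus\mathcal O,$$
and the section is induced by the last summand. Any two pairs therefore occur in one family parametrised by an open subset of a vector space. ∎

## 4. Decoupling the two Higgs fields

**Theorem 4.1.** *Let $(d,\alpha)$ be a type of rank $n\ge1$ with all $\alpha_1^j>0$. Suppose there are good pairs $(W_1,\gamma_1)$ and $(W_2,\beta_2)$ of this type. Then there is a semistable triple of this type. If both pairs are strictly good, there is a stable triple.*

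*Proof.* We treat both statements together, calling them the weak case and the strict case. We use induction on $n$. For $n=1$ we have $W_1\cong W_2$, and there is nothing to prove. Let $n\ge2$.

**Step 0: reductions.** Suppose first that $\mu=0$, $H^0(W_1)\ne0$ and $\operatorname{Hom}(W_2,\mathcal O)\ne0$. By Lemma 3.2 we are in the weak case, there is a parabolic subbundle $\mathcal O\subset\ker\gamma_1$, and there is a parabolic quotient $f:W_2\to\mathcal O$ killing $\beta_2$.

Since $\operatorname{pdeg}\mathcal O=0$, the pairs $(W_1/\mathcal O,\gamma_1)$ and $(\ker f,\beta_2)$ are $0$-good. They have the same type, obtained by deleting a zero from each $\alpha^j$. By induction there is a semistable triple of that type. Adding a summand $\mathcal O$ to its bundle $W$, with zero Higgs field, gives the required triple.

In all other situations, Lemma 3.2 and duality allow us to assume
$$\mu\ge0\qquad\text{and}\qquad\operatorname{Hom}(W_2,\mathcal O)=0.$$
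In particular $\chi(W,\mathcal O)\le0$ for every $W$ of our type.

Let $\mathcal B$ be the stack of pairs $(W,\beta)$ with $\operatorname{Hom}(W,\mathcal O)=0$. By (3) it is a vector bundle over a nonempty open part of $\mathrm{Par}(d,\alpha)$, so it is smooth and irreducible. It contains $(W_2,\beta_2)$. Hence
$$\text{the good (in the strict case, strictly good) pairs are open and dense in }\mathcal B.\tag{4}$$
So a general $W$ carries a suitable $\beta$.

If $H^0(W_1)=0$, the dual argument shows that a general $W$ also carries a suitable $\gamma$, and we are done. If $\gamma_1=0$, the same follows from (F1). We may therefore assume $\gamma_1\ne0$ and $H^0(W_1)\ne0$. In the strict case this forces $\mu>0$, by Lemma 3.2.

Let $\mathcal G^\circ\subset\mathcal G$ be the open substack defined by three conditions:

- $\gamma$ is surjective;
- $\gamma$ is nonzero on the top-weight subspace at every $p_j$;
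- $(W,\gamma)$ is good, and strictly good in the strict case.

It is nonempty by the proof of Lemma 3.3, and irreducible by Lemma 3.4. Its points are exact sequences of parabolic bundles
$$0\to K\to W\xrightarrow{\ \gamma\ }L\to0.$$
The sheaf of infinitesimal automorphisms of such a pair is $\{\varphi\in\mathcal Hom(W,W):\gamma\varphi=0\}=\mathcal Hom(W,K)$, and its deformations are locally trivial. So $\mathcal G^\circ$ is smooth, with tangent space $\operatorname{Ext}^1(W,K)$. The forgetful map has as its differential the natural map to $\operatorname{Ext}^1(W,W)$.

**Step 1: a general point of $\mathcal G^\circ$ has $\operatorname{Hom}(W,\mathcal O)=0$.** Suppose not. By (F4) there are a point $(W,\gamma)$ and a nonzero $f:W\to\mathcal O$ that extends along every first-order deformation of $(W,\gamma)$. This means that the map
$$\operatorname{Ext}^1(W,K)\to\operatorname{Ext}^1(W,\mathcal O)$$
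induced by $f|_K$ is zero.

All weights of $L$ are positive, so $\operatorname{Hom}(L,\mathcal O)=H^0(\mathcal O(2-s))=0$. Hence $f|_K\ne0$, and the displayed map is surjective by (F3). Thus $\operatorname{Ext}^1(W,\mathcal O)=0$ and $\chi(W,\mathcal O)>0$, a contradiction.

Let $\mathcal X$ be the stack of triples with $(W,\gamma)\in\mathcal G^\circ$ and $(W,\beta)\in\mathcal B$. By Step 1 it is a vector bundle over a nonempty open part of $\mathcal G^\circ$, so it is smooth and irreducible. Assume for a contradiction that no point of $\mathcal X$ is semistable, or in the strict case that no point is stable.

**Step 2: the destabilising subobjects.** At a point of $\mathcal X$, choose a nonzero proper subobject of maximal slope $\nu$. It is semistable. In the weak case $\nu>\mu\ge0$, and in the strict case $\nu\ge\mu>0$.

By the definition of $\mathcal G^\circ$ this subobject is not contained in $K$. So it has the form $S\oplus\mathcal O$, with $S\ne W$ and $\beta\in B(S)$. Put $R=W/S$. Then:

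- **(a)** $R$ has slope $<\mu$ in the weak case, and $\le\mu$ in the strict case.
- **(b)** $\operatorname{Hom}(S,\mathcal O)=0$. Indeed $(S,\beta)$ is $\nu$-good and $\nu>0$, so Lemma 3.2 applies.
- **(c)** $K\to R$ is generically surjective. Otherwise $S\subset K$, since $K$ has corank one. With $r=\operatorname{rk}S$ this gives $\nu\le r\mu/(r+1)$, which is impossible in both cases.

**Step 3: transversality.** For a fixed type of $S$, let $\mathcal S$ be the stack of data $(W,S,\beta)$ with $S\subset W$, $\beta\in B(S)$ and $\operatorname{Hom}(W,\mathcal O)=\operatorname{Hom}(S,\mathcal O)=0$. By (3) it is a vector bundle over an open part of the stack in (F2), so it is smooth. Let $\pi:\mathcal S\to\mathcal B$ and $\rho:\mathcal X\to\mathcal B$ be the forgetful maps.

Apply (F4) to the parts of the fibre products $\mathcal X\times_{\mathcal B}\mathcal S$ on which (a) and (c) hold. By Step 2 their images cover $\mathcal X$. We obtain $(W,\beta,\gamma)$ and $S$, satisfying (a)–(c), such that
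$$\operatorname{im}d\rho\subset\operatorname{im}d\pi.\tag{5}$$

We claim that $\operatorname{im}d\rho+\operatorname{im}d\pi$ is the whole tangent space of $\mathcal B$ at $(W,\beta)$. Let $v$ be a tangent vector, with image $\xi\in\operatorname{Ext}^1(W,W)$.

By (c) and (F3), the map $\operatorname{Ext}^1(W,K)\to\operatorname{Ext}^1(S,R)$ is surjective. Every class in $\operatorname{Ext}^1(W,K)$ lifts to a tangent vector of the vector bundle $\mathcal X$. After subtracting an element of $\operatorname{im}d\rho$ from $v$, we may therefore assume that $\xi$ maps to zero in $\operatorname{Ext}^1(S,R)$.

By (F2), $\xi$ now comes from a deformation of $S\subset W$, and this lifts to the vector bundle $\mathcal S$. After subtracting an element of $\operatorname{im}d\pi$, we may assume $\xi=0$. Then $v$ is a variation of $\beta$ alone, so it lies in $\operatorname{im}d\rho$. This proves the claim.

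By (5), $d\pi$ is surjective. So $\pi$ is smooth at this point, and its image contains a nonempty open part of $\mathcal B$. But (a) depends only on the type of $S$. Hence no pair in the image of $\pi$ is good, or in the strict case strictly good. This contradicts (4). ∎

**Proof of Theorem A.** The two criteria follow from Proposition 3.1, Lemma 3.3 and Theorem 4.1.

For the bound, note that $M^+$ is at least the slope of the whole bundle. Since $d+|\alpha|=(n+1)\mu_d$, this gives
$$M^+(d,\alpha)\le\mu_d\ \Rightarrow\ \mu_d\le0,\qquad M^+(d+2,\alpha')\le\mu_d\ \Rightarrow\ 2\mu_d\le\operatorname{pdeg}L<s-2.\tag{6}$$
So (1) implies $\mu_d<(s-2)/2$. The lower bound is dual. ∎

## 5. Proof of Theorem B

All weights are now positive. Duality acts on degrees by $d\mapsto-sn-d$. It exchanges $P_d$ with $P_{-sn-d}$, and $P_-$ with $P_+$.

**Part 1.** Suppose $M^+(d,\alpha)\le\mu_d$, and let $W$ be general of type $(d,\alpha)$. By (6) we have $\mu_d\le0$. Lemma 3.2 then gives $H^0(W)=0$, so $d\le-n$ by Riemann–Roch. If $d<-n$, then $G(W)\ne0$, and Lemma 3.3 gives
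$$M^+(d+2,\alpha')\le\mu_{\max}(W)\le\mu_d.$$
So the term $M^+(d,\alpha)$ in (1) matters only for $d=d_-$. Dually, $M^-(d,\alpha)$ matters only for $d=d_+$. Since $d_-\ne d_+$, Theorem A gives the stated description.

On $P_-$ we have $\mu_{-n}\le0$. On $P_{-n}$ we have $\mu_{-n}>0$, because a bundle of rank $n-1$ and degree $2-n$ has a nonzero section and the weights are positive. So these two polytopes are disjoint. The other pair is dual.

**Part 2.** Let $\alpha\in P_d$. A bundle of rank $n-1$ and degree $d+2$ has a line subbundle of degree at least $\lceil(d+2)/(n-1)\rceil$. With (6) this gives
$$\Big\lceil\frac{d+2}{n-1}\Big\rceil\le\mu_d<\frac{s-2}{2}.$$
Hence $d\le\delta$. Dually, $d\ge-sn-\delta$.

For the converse, take an integer $0\le k\le h$ and put $\mu=k+\frac14$. Give $\Omega$ the weight $(2\mu+2)/s\in(0,1)$ at every point, and take $\gamma=\mathrm{id}$ and $\beta=0$. This is a stable triple of slope $\mu$.

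Add $n-1$ line bundles $\mathcal O(a_i)$ with zero Higgs field, where $k+1-s\le a_i\le k$ and all weights of $\mathcal O(a_i)$ equal $(\mu-a_i)/s\in(0,1)$. Each has slope $\mu$. We obtain a semistable triple with $\mu>0$ and $d=-2+\sum a_i$.

As $k$ and the $a_i$ vary, $d$ takes every value from $-2-(n-1)(s-1)$ to $\delta$. The lower end is below $-sn/2$, since
$$2+(n-1)(s-1)-\tfrac{sn}{2}=1+\tfrac{(n-2)(s-2)}{2}>0.$$
For $-sn/2\le d\le\delta$ these examples have $\mu>0$ and $d\ne d_+$, so they lie in $P_d$ by Part 1. Duality gives the remaining degrees.

The bundle $\mathcal O(-1)^n$, with all weights $1/s$ and zero Higgs field, is semistable with $\mu=0$. It gives a point of $P_-$, and dually $P_+\ne\emptyset$. The total number of polytopes is $(sn+2\delta+1)+2=sn+2h(n-1)-1$.

Finally, take a solution belonging to one of the polytopes and perturb $A_1,\dots,A_{s-1}$ slightly. A simple eigenvalue with a negative eigenvector persists under perturbation. So all $s$ elements remain elliptic, and $\alpha$ varies continuously in $\Delta$. The degree is unchanged, by continuity of the Toledo invariant.

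Irreducible tuples are dense, so we may make the solution irreducible. Then (1) is strict, and therefore holds on a neighbourhood of the new $\alpha$. Polytopes of the same degree are disjoint and closed in $\Delta$, so a small such neighbourhood lies in the polytope we started from.

**Part 3.** By duality assume $\mu_d\ge0$. By Lemma 3.2, every semistable triple has $\operatorname{Hom}(W,\mathcal O)=0$.

If $\mu_d=0$, then also $H^0(W)=0$. By (3), the semistable triples form an open part of a vector bundle over an open part of $\mathrm{Par}(d,\alpha)$.

If $\mu_d>0$, then $W$ has slope greater than $\mu_d$, so $\gamma\ne0$. The semistable triples then form an open part of
$$\mathcal Z=\{(W,\beta,\gamma):\gamma\ne0,\ \operatorname{Hom}(W,\mathcal O)=0\}.$$
This is a vector bundle over an open part of $\mathcal G$, so it is irreducible by Lemma 3.4.

In both cases the moduli space is irreducible if it is nonempty. Hence $X_d(\alpha)$ is connected.

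**Part 4.** The characteristic polynomial of the Higgs field is $t^{n-1}(t^2-\gamma\beta)$, where
$$\gamma\beta\in H^0(\Omega^2(D))=H^0(\mathcal O(s-4)).$$
If $\gamma\beta$ vanishes identically on $X_d(\alpha)$, this space is compact, because the Hitchin map is proper. Otherwise rescaling the Higgs field makes $\gamma\beta$ unbounded, so the space is not compact. This settles $s=3$.

For the component corresponding to $P_-$ we have $H^0(W)=0$ and $d=-n$. Hence $H^1(W)=0$ and $\gamma=0$, so the component is compact. The case of $P_+$ is dual.

Now let $s\ge4$ and $\alpha\in P_d$. By duality assume $\mu_d\ge0$. Some semistable triple has $\gamma\ne0$. This was shown above if $\mu_d>0$. If $\mu_d=0$, then $H^0(W)=0$, and $d\ne-n$ by Part 1. So $G(W)\ne0$, and the claim follows from openness. Semistable triples are therefore dense in $\mathcal Z$, and it suffices to find one point of $\mathcal Z$ with $\gamma\beta\ne0$.

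Take $W=N\oplus Q$, with $Q$ general of type $(d+s-2,\alpha'')$. Let $\beta$ generate $B(N)=H^0(\mathcal O)$. This pair is good because $\alpha\in P_d$, so $\operatorname{Hom}(W,\mathcal O)=0$. Since $s\ge4$, there is a nonzero map $\mathcal O(2-s)\to\Omega$. Extend it by zero on $Q$ to obtain $\gamma$. Then $\gamma\beta\ne0$. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *For every type, $M^+(e+1,\lambda)\le M^-(e,\lambda)+1$.*

*Proof.* Fix $x\notin D$. Consider inclusions $E'\subset E$ of types $(e,\lambda)$ and $(e+1,\lambda)$, with $E/E'$ supported at $x$. Such an inclusion is given by $E$ and a hyperplane in $E_x$. Equivalently, it is given by $E'$ and the line $\ker(E'_x\to E_x)$. So these inclusions form an irreducible stack, and at a general point both $E$ and $E'$ are general.

Let $S$ be the first Harder–Narasimhan step of $E$, and let $R=E'/T$ be the last Harder–Narasimhan quotient of $E'$. At a general point the hyperplane does not contain $S_x$, and the line does not lie in $T_x$. Thus $S\not\subset E'$, while $T$ is saturated in $E$.

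If the map $S(-x)\to E'\to R$ were zero, we would get $S\subset T\subset E'$, which is false. So it is a nonzero map between semistable parabolic bundles. Comparing slopes gives $\mu_{\max}(E)-1\le\mu_{\min}(E')$. ∎

Let $s\ge n+3$. By (2), increasing $d$ by $n-1$ increases $M^+(d+2,\alpha')$ by $1$, while $\mu_d$ increases by only $(n-1)/(n+1)$. So there is a largest $d$ with $M^+(d+2,\alpha')\le\mu_d$. For this $d$,
$$\mu_d<\mu_{d+1}<M^+(d+3,\alpha')\le M^-(d+2,\alpha')+1=M^-(d+n+1,\alpha')\le M^-(d+s-2,\alpha'').$$
Here we used the maximality of $d$, Lemma 6.1, equation (2), and Lemma 2.2 with $\alpha'\le\alpha''$. So (1) holds, and a solution exists.

Now let $3\le s\le n+2$. Take $\alpha^j=(x_j,\dots,x_j)$ with $0<x_j<1$, such that $x=\sum x_j$ lies in $(1,s-1)$ and is not an integer. Then $\mu_{d_-}>0>\mu_{d_+}$, so $\alpha\notin P_\pm$.

The filtrations are trivial, and the line summands of a general bundle have degrees differing by at most one. So $\alpha\in P_d$ would mean
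$$\Big\lceil\frac{d+2}{n-1}\Big\rceil\le\frac{d-x}{n+1}\le\Big\lfloor\frac{d+s-2}{n-1}\Big\rfloor .$$
The right side is at most $\lfloor (d+n)/(n-1)\rfloor$, which equals the left side. This forces $x\in\mathbb Z$, a contradiction. By Theorem B there is no solution. ∎

## 7. Examples with three classes

Let $s=3$ and $\alpha\in\Delta$. Write $a_{ijk}=\alpha^1_i+\alpha^2_j+\alpha^3_k$.

**The case $n=2$.** Put $H_{ijk}=3a_{ijk}-|\alpha|$. After removing redundant inequalities, the definitions give
$$P_{-2}=\{H_{222}\le-2\},\qquad P_{-3}=\{H_{222}\le0,\ H_{111}\ge3\},\qquad P_{-4}=\{H_{111}\ge5\},$$
$$P_-=\{|\alpha|\le2,\ \ H_{122},H_{212},H_{221}\le1,\ \ H_{111}\ge1\},$$
and $P_+$ is the dual of $P_-$. After multiplying by $2\pi$, these are the five polytopes of [MZ].

**Both Higgs fields are needed.** Take $n=2$, $\alpha^1=(0.6,0.5)$ and $\alpha^2=\alpha^3=(0.9,0.2)$. This point lies only in $P_{-3}$, and $\mu_{-3}=0.1$. Since $\mu_{-3}>0$, every semistable triple has $\gamma\ne0$. Since $M^-(-3,\alpha)\le a_{122}-1=0$, every semistable triple also has $\beta\ne0$. So these classes admit solutions, but none comes from a system of Hodge bundles of type $(1,2)$ or $(2,1)$.

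**The case $n=3$.** There are eight polytopes. Put $\mu=(d+|\alpha|)/4$, and let $t$ be the number of indices among $i,j,k$ equal to $2$. For $-7\le d\le-2$, the polytope $P_d$ is given by ten inequalities:
$$\begin{aligned}
&a_{333}-1\le2\mu\le a_{111}-2,\\
&a_{ijk}+\tfrac{d+3-t}{2}\le\mu&&\text{for }i,j,k\in\{2,3\}\text{ with }d+t\text{ odd},\\
&\mu\le a_{ijk}+\tfrac{d+t}{2}&&\text{for }i,j,k\in\{1,2\}\text{ with }d+t\text{ even}.
\end{aligned}$$
For $P_-$, take $d=-3$ and keep the last line. Add $a_{333}-1\le2\mu\le0$ and, for $c\in\{0,1\}$,
$$a_{ijk}\le\mu+1+c\quad(i+j+k=7-3c),\qquad a_{ijk}\ge2\mu+1-c\quad(i+j+k=5+3c).$$
Finally, $P_+$ is the image of $P_-$ under $\alpha^j_i\mapsto1-\alpha^j_{4-i}$.
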